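\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Rationality of some moduli of K3 surfaces]{On the rationality of the moduli spaces of K3 surfaces with finite automorphism group}
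\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are $118$ lattices of rank $\geq3$ which occur as the N\'eron--Severi lattice of a complex projective K3 surface with finite automorphism group. For $8$ of them the surface has no elliptic fibration. Roulleau described these $8$ families and showed that $5$ have a unirational moduli space. We give descriptions which determine the lattice in all $8$ cases, and we prove that the $8$ moduli spaces are rational. We then remove the hypothesis on elliptic fibrations: at least $117$ of the $118$ moduli spaces of lattice polarized K3 surfaces are rational. The only lattice left undecided is $U(12)\oplus\bA_1$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Nikulin \cite{N1}, \cite{N2} and Vinberg \cite{V}, a complex projective K3 surface of Picard number $\rho\geq3$ has finitely many automorphisms exactly when its N\'eron--Severi lattice belongs to a list of $118$ lattices. For $L$ in that list, let $\MM_L$ be the moduli space of $L$-polarized K3 surfaces \cite{Do2}. It is irreducible of dimension $20-\rho$, see \cite[Section 2]{R2}.

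The surfaces without elliptic fibrations correspond to eight lattices $S_1,\dots,S_6$, $L(24)$, $L(27)$, called the compact cases. The main theorem of Roulleau's paper \cite{R1} realizes them as quartics with reducible plane or quadric sections, or as double planes whose branch curve has special contact curves. For four lattices the same description also fits a second, ``twin'' family. For $S_1,S_2,S_3,S_5,S_6$, it is proved in \cite{R1} that $\MM_L$ is unirational.

Our first result makes these descriptions birational and determines the function field of $\MM_L$. A \emph{chain of type $(d_1,\dots,d_n)$} is a nodal union of numbered smooth rational curves of degrees $d_i$, such that consecutive curves meet in one point and the other pairs are disjoint.

\begin{thm}\label{thm:1}
For each of the eight compact cases, $\MM_L$ is rational. For $L\neq S_1$, it is birational to the space of pairs $(X,C)$, modulo automorphisms of the ambient space, where $C$ is a general chain and $X$ is a general surface containing $C$, as follows.
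\begin{itemize}
\item $X$ is a quartic in $\PP^3$, and $C$ has type $(4,4)$ for $S_2$ and $(2,2)$ for $S_3$.
\item $X$ is a sextic in $\PP(1,1,1,3)$, and $C$ has type $(1,2)$ for $S_4$, $(1,1)$ for $S_5$, $(2,3)$ for $S_6$, $(1,1,1)$ for $L(24)$ and $(2,1,2)$ for $L(27)$.
\end{itemize}
In particular, for a very general such pair one has $\NS(X)\simeq L$.
\end{thm}

One would like rationality for the whole list of Nikulin and Vinberg. We obtain it with one exception.

\begin{thm}\label{thm:2}
Let $L$ be the N\'eron--Severi lattice of a complex projective K3 surface with finite automorphism group and Picard number $\geq3$. If $L\not\simeq U(12)\oplus\bA_1$, then $\MM_L$ is rational.
\end{thm}

We do not know whether the remaining space is rational. Remark \ref{rem:12} explains why our argument does not reach it.

Projective models for all $118$ families are given in Roulleau's atlas \cite{R2} and by Artebani, Correa Deisler and Roulleau \cite{ACR}. According to the count in \cite{Ba}, these works leave unirationality open in $55$ cases, including $S_4$, $L(24)$ and $L(27)$. Barros \cite{Ba} proved uniruledness with $12$ possible exceptions. Theorem \ref{thm:2} covers eleven of these, among them $L(27)$. Rationality was known for particular lattices: see \cite{ACR} for $[4]\oplus\bA_3$, and \cite{WW}, \cite{CMW1}, \cite{CMW2} for several lattices containing $U$. Ma \cite{Ma} proved the rationality of moduli spaces of K3 surfaces with a non-symplectic involution. These are finite quotients of the spaces $\MM_L$ with $L$ $2$-elementary.

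Most of our projective models appear in \cite{R1}, \cite{R2}, \cite{ACR}; we prove the properties that we need. The idea of choosing the rational curves first and the surface afterwards is used for unirationality in \cite{R1} (in particular for $S_2$ and $S_3$) and in \cite{FHM}. To obtain rationality, we use the curves to reduce the group of coordinate changes to a triangular group, or to a group close to one. The tools from invariant theory are classical, and are combined in a similar way in \cite{Ma}. Three lattices of large discriminant need a different idea. Their moduli spaces are birationally projective bundles over moduli spaces of reducible curves of genus $7$, and in one case the bundle comes from Mukai's spinor variety. Fibrations over moduli of nodal curves were used in another setting by Farkas and Verra \cite{FV}.

Theorem \ref{thm:1} is proved in Section \ref{sec:compact}, and the other cases of Theorem \ref{thm:2} in Sections \ref{sec:W}--\ref{sec:binary}. The Appendix shows where each lattice is treated. No computer calculation is used.

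\section{Preliminaries}

\subsection{Lattices and marked surfaces}\label{ss:marked}

A root is a class of square $-2$. Root lattices are negative definite, with simple roots $e_i$, and $nK$ means $K^{\oplus n}$. The lattice $U(k)$ has an isotropic basis $f,f'$ with $ff'=k$. For $m>0$, the lattice $[m]$ is generated by a class $h$ of square $m$.

Nikulin's non-compact lattices of rank $3$ are defined from three roots with $\e_1\e_2=0$, $\e_1\e_3=1$, $\e_2\e_3=2$, by
\[
S_{a,b,c}=\sn{a\e_1,b\e_2,c\e_3},\qquad S'_{4,1,2}=\sn{2\e_1+\e_3,\e_2,2\e_3}.
\]
We write their elements as triples in the basis $\e_1,\e_2,\e_3$. One has $S_{k,1,1}=U(k)\oplus\bA_1$, with $f=\e_2+\e_3$, $f'=k(\e_1+f)$ and $e_1=\e_2$.

A \emph{marked surface} is a K3 surface $X$ with an isometry $L\simeq\NS(X)$ which sends a fixed Weyl chamber to the ample cone. The very general point of $\MM_L$ is a marked surface. We write $\sim$ for birational equivalence, and $Y/G$ for a variety with function field $\CC(Y)^G$.

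In each case we attach to a marked surface a projective model, with labelled curves and singular points from which the marking can be read. We then construct an irreducible $G$-variety $Y$ of surfaces with such labelled data, such that the models of a very general marked surface form one $G$-orbit in $Y$. This implies
\[
\MM_L\sim Y/G.
\]
Indeed, near such a model the surfaces have exactly the prescribed singularities. Their resolutions form a family of $L$-polarized K3 surfaces, since primitivity is preserved by deformation. The period map $Y\dashrightarrow\MM_L$ is dominant and its very general fibres are orbits, so it is a rational quotient by Rosenlicht's theorem.

\subsection{Quotients of towers}

A \emph{$G$-tower} over $Y_0$ is a sequence $Y=Y_n\to\dots\to Y_0$ in which each $Y_i$ is a dense $G$-stable open subset of an equivariant affine bundle over $Y_{i-1}$, or of a Grassmann bundle of an equivariant vector bundle on $Y_{i-1}$. Projective bundles are a special case. If $Y_0$ is not mentioned, it is a point. A group is \emph{triangular} if it is isomorphic to a closed subgroup of a group of upper triangular matrices.

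We use two standard facts, see \cite{Do1}.
\begin{itemize}
\item \emph{The no-name lemma.} If $G$ acts generically freely on $Y_0$, every equivariant vector bundle on $Y_0$ is generically equivariantly trivial. So $Y/G\sim Y_0/G\times\PP^m$ for a tower of relative dimension $m$.
\item \emph{Slices.} Let $Z\subset Y_0$ be irreducible, with stabilizer $N$ and with $GZ$ dense. Suppose that for general $z\in Z$, the condition $gz\in Z$ implies $g\in N$. Then $Y/G\sim(Y|_Z)/N$.
\end{itemize}

\begin{lem}\label{lem:tower}
a) If $G$ is triangular and $Y$ is a $G$-tower, then $Y/G$ is rational.

b) Let $G=T\rtimes\sn\sigma$, with $T$ diagonalizable and $\sigma^2=1$. For every representation $V$ of $G$, the quotients $V/G$ and $\PP(V)/G$ are rational.
\end{lem}

\begin{proof}
Miyata's lemma \cite{Mi} states that if a group $G$ acts on a polynomial ring $k[t]$ and preserves the field $k$, then $k(t)^G=k^G(t')$ for some invariant polynomial $t'$.

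a) Every stage $Z$ of the tower has a linearized ample line bundle $A$. Let $E$ be an equivariant vector bundle on $Z$. For $m\gg0$, the space $H^0(Z,E\otimes A^m)$ is a non-zero union of finite dimensional representations, so it contains an eigenvector. By induction on the rank, $E$ has a complete $G$-stable flag over a dense stable open set.

Intersecting subspaces with this flag shows that a Grassmann bundle is birationally a tower of projective bundles. An affine bundle is open in a projective bundle. Finally, the flag gives affine coordinates $t_i$ on the generic fibre of $\PP(E)$ such that each $g(t_i)$ is an affine function of $t_1,\dots,t_i$ over $\CC(Z)$. We apply Miyata's lemma repeatedly.

b) The representation is a sum of stable lines and of planes spanned by two $T$-eigenvectors exchanged by $\sigma$. By Miyata's lemma we can discard the lines. The $T$-invariant field is then generated by a lattice of Laurent monomials. That lattice has a basis whose elements are fixed, inverted or exchanged in pairs by $\sigma$. After replacing each inverted element $x$ by $(x-1)/(x+1)$, the action of $\sigma$ is linear, and a) applies. For $\PP(V)$, replace $T$ by $T\times\CC^*$.
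\end{proof}

\subsection{Short generators and linear series}

Let $H\in L$ be primitive with $H^2>0$. By the Hodge index theorem, the form
\[
\Delta(x,y)=(Hx)(Hy)-H^2\,(xy),\qquad\Delta(x)=\Delta(x,x),
\]
is positive definite on $L/\ZZ H$. A root of degree $d$ has $\Delta=d^2+2H^2$.

Let $H,C_1,\dots,C_n,E_1,\dots,E_s$ generate $L$, where the $C_i,E_j$ are roots with $d_i=HC_i>0$, $HE_j=0$ and $C_iE_j\geq0$. We call these generators \emph{short} if, in $L/\ZZ H$:
\begin{enumerate}
\item[(i)] the $\pm E_j$ are the only non-zero classes with $\Delta\leq2H^2$;
\item[(ii)] no $C_i$ belongs to the subgroup generated by the classes with $\Delta<\Delta(C_i)$.
\end{enumerate}

\begin{lem}\label{lem:short}
Given short generators, one can choose the Weyl chamber so that on every marked surface $X$ the system $|H|$ is free, the $C_i$ and $E_j$ are $(-2)$-curves, and the $E_j$ are the only curves of degree $0$. For $H^2=2,4,6,8$, the model defined by $H$ is respectively a sextic in $\PP(1,1,1,3)$, a quartic, and a complete intersection of type $(2,3)$ or $(2,2,2)$. Its singularities are $s$ nodes.
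\end{lem}

\begin{proof}
Choose the chamber so that $H$ is nef and the $E_j$ are effective. By (i), the $E_j$ are the curves of degree $0$, and they are disjoint. Also by (i), an elliptic curve $F$ satisfies $(HF)^2=\Delta(F)\geq2H^2$. So $HF\geq2$ always, $HF\geq3$ if $H^2=4$, and $HF\geq4$ if $H^2\geq6$. As $H$ is primitive, the assertions on $|H|$ and on the model follow from Saint-Donat's theorems \cite{SD}.

The class $C_i$ is effective, and a component of degree $<d_i$ has $\Delta<\Delta(C_i)$. By (ii), $C_i=\Gamma+Z$, with $\Gamma$ irreducible and $Z$ an effective sum of curves $E_j$. Then $-2\leq\Gamma^2=-2-2C_iZ+Z^2$ forces $Z=0$.
\end{proof}

We write $[a,b,c]$ for the Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, $I$ for the identity matrix and $J$ for the matrix with all entries $1$. A basis $H,C_1,\dots,C_n$ is short if, up to changes of signs, the matrix of $\Delta$ is an orthogonal sum of multiples of the following:
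\[
[1],\qquad[a,b,c]\ \text{ with }2|b|\leq\min(a,c),\qquad4I+J,\qquad4I-J\ \text{ in rank }3.
\]
Indeed the binary form is reduced, and the last two forms take their minima $5$ and $3$ at the basis vectors. Short generators of $L$, together with the new root, are short generators of $L\oplus\bA_1$.

Let $\PP$ be the ambient space of the model and $C=\sum C_i$. We will need the condition
\begin{equation}\tag{N}
H^0(\PP,\OO(m))\to H^0(C,\OO(m))\ \text{ is onto for each degree $m$ of an equation of }X.
\end{equation}
When $s=0$, it follows from $H^1(X,mH-C)=0$.

\begin{lem}\label{lem:N}
Suppose that the generators are short, $s=0$, $C$ is connected, and all the numbers $m_i=2d_i/H^2$ are integers. Then $H^1(X,mH-C)=0$ for $m\geq\sum m_i$.
\end{lem}

\begin{proof}
The roots $\bar C_i=m_iH-C_i$ have the same degrees and intersection numbers as the $C_i$, and with $H$ they are again short generators. So $\sum\bar C_i$ is a reduced connected curve. As $H$ is ample and free, $|mH-C|$ contains a reduced connected curve, which gives the vanishing.
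\end{proof}

\section{The compact cases}\label{sec:compact}

\subsection{Surfaces containing a chain}\label{ss:Y}

Let $H,C_1,\dots,C_n$ be a short basis of $L$ with $H^2\leq8$, and put $r=h^0(H)=\frac12H^2+2$. Suppose that on a very general marked surface, (N) holds and $C$ is a nodal curve of one of the following kinds: a tree with at most three nodes on each component, or a cycle.

The pair $(C,\LL)$, where $\LL=\OO_C(H)$, is then determined up to isomorphism by the dual graph and the degrees. For a cycle, this is because rescaling a component acts transitively on the line bundles of a given positive multidegree. Fix this pair. Let $W=H^0(C,\LL)$, and let $\Gamma$ be the group of automorphisms of $(C,\LL)$ which preserve each component.

A map $\varphi:C\to\PP$ is given by $x_1,\dots,x_r\in W$, and in addition by $w\in H^0(C,\LL^3)$ if $H^2=2$. Take the open set of embeddings $\varphi$ satisfying (N). Over it, the complete intersections containing $\varphi(C)$ are parametrized by an open subset $Y$ of a projective bundle, of two successive projective bundles (if $H^2=6$), or of a Grassmann bundle (if $H^2=8$). Let $A$ be the group of graded automorphisms of the coordinate ring of $\PP$. The models of a marked surface form one orbit of $\Gamma\times A$, so
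\begin{equation}\label{eq:Y}
\MM_L\sim Y/(\Gamma\times A).
\end{equation}

\begin{prop}\label{prop:tree}
Suppose moreover that $C$ is a tree with $n\geq2$ or a cycle with $n=3$, and that $k=\dim W\geq r$. Then $\MM_L$ is rational.
\end{prop}

\begin{proof}
The group $\Gamma$ fixes each node, hence a point of each component. So it is triangular and preserves a flag $W_1\subset\dots\subset W_k=W$. For general $\varphi$, the span of the $x_i$ meets $W_{k-r+i}$ in dimension $i$. The conditions $x_i\in W_{k-r+i}$ therefore define a slice. Its group is $\Gamma\times A'$, where $A'\subset A$ acts triangularly on the $x_i$. This group is triangular, the slice is a vector space, and the part of $Y$ over it is a tower. Lemma \ref{lem:tower} a) applies.
\end{proof}

\subsection{Double planes with split lines and conics}

\begin{prop}\label{prop:part}
Let $(d_1,\dots,d_{n+1})$ be one of the partitions
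\[
(2,2,2),\ \ (2,1,3),\ \ (1,1,1,3),\ \ (1,1,2,2),\ \ (1,1,1,1,2),\ \ (1,1,1,1,1,1).
\]
Suppose that $L$ has a basis formed by a class $H$ of square $2$ and roots $C_1,\dots,C_n$, with $HC_i=d_i$ and $C_iC_j=d_id_j$ for $i\neq j$. Then $\MM_L$ is rational.
\end{prop}

\begin{proof}
With $x_{n+1}=0$, one has $\Delta(\sum x_iC_i)=\sum_{i<j}d_id_j(x_i-x_j)^2$. The value is $5$ at $\pm C_i$ when $d_i=1$, and at $\pm\sum C_i$ for the last partition. All other non-zero values are $\geq8$. So the basis is short.

Write the surface as $w^2=F$. Each $C_i$ maps isomorphically to a line or a conic $B_i$, whose preimage is $C_i+\bar C_i$ with $\bar C_i=d_iH-C_i$. For $i\neq j$ we have $C_i\bar C_j=0$. Hence a point of $B_i\cap B_j$ is not on the branch curve, and $C_i,C_j$ pass through the same point above it. So $C$ maps isomorphically to $B=\sum B_i$. It is the graph of a section $s\in H^0(B,\OO(3))$ with $F|_B=s^2$.

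The successive choices of the $B_i$, of $s$ and of $F$ form a $\GL_3$-tower $Y$. Rescaling $w$ has the same effect as a scalar matrix, so $\MM_L\sim Y/\GL_3$. For the last four partitions we fix the lines $B_1,B_2$. Their stabilizer is triangular, and Lemma \ref{lem:tower} a) applies.

For $(2,1,3)$ we fix $B=\{\beta=0\}$, with $\beta=z(xy-z^2)$. Its stabilizer is $T\rtimes\sn\sigma$, where $T$ is diagonal and $\sigma$ exchanges $x$ and $y$. Lift $s$ to a stable complement of $\CC\beta$ in the cubic forms. Then $F=s^2+\beta g$ for a unique cubic $g$. The pairs $(s,g)$ form a representation, and Lemma \ref{lem:tower} b) applies.

For $(2,2,2)$, the section $s$ is a cubic form and $F=s^2+q_1q_2q_3$, as in \cite{R1}. Let $Y_0=(\PP^5)^3$ be the space of the three conics, on which $\PGL_3$ acts generically freely. Modulo scalars, $Y$ is birational to the line bundle $\Hom((\CC s)^{\otimes2},\CC q_1q_2q_3)$ over $Y_0\times\PP^9$. After a twist by the determinant, the cubic forms are a representation of $\PGL_3$. Thus
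\[
\MM_L\sim Y_0/\PGL_3\times\PP^{10}.
\]
Let $V$ be the space of linear forms and $\mathrm{Fl}$ its flag variety. Scalars act trivially on the bundle $V\otimes\CC q_1\otimes(\det V)^{-1}$ over $Y_0$. The no-name lemma gives $Y_0/\PGL_3\times\PP^3\sim(Y_0\times\mathrm{Fl})/\PGL_3$. This is the quotient of $Y_0$ by a Borel subgroup, which is rational by Lemma \ref{lem:tower} a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Let $A_i$ be the $(-2)$-curves, numbered as in \cite[Sections 3 and 4]{R1}, and let $H$ be the ample class of square $2$ or $4$ found there. For $S_1$, the basis $H,A_1,A_3$ is the case $(2,2,2)$ of Proposition \ref{prop:part}. For the other lattices, $H$ and the following chain form a basis.
\[
\begin{array}{c|c|c|c|c}
L&H^2&\text{chain}&\text{type}&\Delta\text{, up to signs and order}\\\hline
S_2&4&A_1,A_2&(4,4)&[24,12,24]\\
S_3&4&A_1,A_2&(2,2)&[12,0,12]\\
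S_4&2&A_1,A_2&(1,2)&[5,0,8]\\
S_5&2&A_1,A_2&(1,1)&[5,1,5]\\
S_6&2&A_1,A_3&(2,3)&[8,4,13]\\
L(24)&2&A_1,A_5,A_3&(1,1,1)&4I+J\\
L(27)&2&A_3,A_1,A_6&(2,1,2)&[5]\oplus[8,4,8]
\end{array}
\]
These bases are short, Lemma \ref{lem:N} gives (N), and $\dim W=1+\sum d_i\geq r$. The theorem follows from \eqref{eq:Y} and Proposition \ref{prop:tree}.\qed

\section{Surfaces with a Weierstrass model}\label{sec:W}

The list contains $67$ lattices $U\oplus K$ with $K$ a root lattice. Representatives $K$ are given in the Appendix.

\begin{prop}\label{prop:W}
For these $67$ lattices and for $U(2)\oplus2\bD_4$, the space $\MM_L$ is rational.
\end{prop}

\begin{proof}
A surface marked by $U\oplus K$ has an elliptic fibration with a section, with trivial Mordell--Weil group and with reducible fibres given by $K$. Write it as
\[
y^2=x^3+bx^2+cx+d,
\]
with binary forms $b,c,d$ of degrees $4,8,12$. The marking labels the reducible fibres and their components. Put the first reducible fibre at $\infty$. The equation is then unique up to a connected solvable, hence triangular, group $G$. It is generated by a Borel subgroup of $\GL_2$ and the maps $(x,y)\mapsto(\lambda^2x+q,\lambda^3y)$, with $q$ a binary quartic.

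Let $u$ be a local parameter at the point under a reducible fibre. By Tate's algorithm \cite{T}, there is a jet $\xi$ modulo $u^j$ with the following property. In terms of $z=x-\xi$, the cubic is $z^3+b'z^2+c'z+d'$, where the orders of $b',c',d'$ are at least those in the table below, and the relation in the fourth column can be solved. Here $b_i,c_i,d_i$ are the coefficients of $u^i$ in $b',c',d'$.
{\small\[
\begin{array}{l|c|c|c|c}
\text{type}&j&\text{orders}&\text{relation}&\text{conditions}\\\hline
\bA_1&1&0,1,2&&0,1,2\\
\bA_{2k-1},\,k\geq2&k&0,k,2k&b_0=\alpha^2&1,k,2k\\
\bA_{2k}&k&0,k,2k&b_0z^2+c_kzu^k+d_{2k}u^{2k}=(\alpha z+\beta u^k)^2&1,k+1,2k+1\\
\bD_4&1&1,2,3&z^3+b_1z^2u+c_2zu^2+d_3u^3=\prod(z-\alpha_iu)&2,3,4\\
\bD_{2k+1},\,k\geq2&k&1,k+1,2k&d_{2k}=\alpha^2&1,k+1,2k+1\\
\bD_{2k},\,k\geq3&k&1,k,2k&&1,k,2k\\
\bE_6&2&2,3,4&d_4=\alpha^2&2,3,5\\
\bE_7&2&2,3,5&&2,3,5\\
\bE_8&2&2,4,5&&2,4,5
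\end{array}
\]}%
Fibres of types III and IV are included in $\bA_1$ and $\bA_2$. The jet $\xi$ is unique, except for $\bD_{2k}$ with $k\geq3$, where its two values correspond to the two far components. In the other cases, the labellings of the components correspond to the solutions of the relation: the sign of the square root, or the order of $\alpha_1,\alpha_2,\alpha_3$.

Choose successively the points of $\PP^1$, the jets $\xi$, and the quantities $\alpha$, $\alpha z+\beta u^k$ or $z-\alpha_iu$. This is a $G$-tower. With these data fixed, the conditions on $(b,c,d)$ are affine linear. If they are independent at the data of a marked surface, then the choice of $(b,c,d)$ is one more step of a tower which contains that surface. The result then follows from Section \ref{ss:marked} and Lemma \ref{lem:tower} a).

The conditions prescribe the first coefficients of
\[
b'=b+3\xi,\qquad c'=c+2b\xi+3\xi^2,\qquad d'=d+c\xi+b\xi^2+\xi^3,
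\]
in the numbers given by the last column. If the sums over all fibres are at most $5,9,13$, we can solve for $b$, then $c$, then $d$ by interpolation, so the conditions are independent. This holds for every $K$ in the Appendix except $7\bA_1$, $8\bA_1$ and $\bD_4\oplus5\bA_1$.

In these three cases, consider the curve $B=\{x^3+bx^2+cx+d=0\}$ on the Hirzebruch surface $\mathbb F_4$. It has square $36$ and arithmetic genus $10$. It is irreducible because there is no $2$-torsion section. The conditions prescribe its nodes and, for $\bD_4$, a triple point with its three tangents. Blow up these points and the three tangent directions. The strict transform $B'$ is smooth, and $(g(B'),B'^2)$ is $(3,8)$, $(2,4)$, $(2,4)$ respectively. Since $B'^2>2g(B')-2$, we get $H^1(\OO(B'))=0$, which is the required independence.

Finally, $U(2)\oplus2\bD_4\simeq U\oplus N$, where $N$ is generated by $8\bA_1$ and $\frac12\sum e_i$. Indeed both are $2$-elementary with invariants $(r,a,\delta)=(10,6,0)$, see \cite{N1}. The fibration has a $2$-torsion section which meets the non-identity components of the eight reducible fibres. So its equation is $y^2=x(x^2+bx+c)$, and these fibres lie over the zeros of $c$. The choices of the eight labelled points, of $c$ and of $b$ form a tower for the subgroup $q=0$ of $G$.
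\end{proof}

\begin{lem}\label{lem:nodal}
Suppose that a class of $L$ defines on the marked surfaces a genus one fibration whose reducible fibres are given by $K\in\{\bA_1,\bA_2,2\bA_1\}$, with $\operatorname{rk}K=\rho-2$. On a very general marked surface, these fibres are nodal.
\end{lem}

\begin{proof}
The Jacobian fibration is a K3 surface with the same fibres and the same Picard number, and it is the Jacobian of only countably many projective K3 surfaces \cite[Chapter 11]{Hu}. Its N\'eron--Severi lattice is $U\oplus K$. As $\dim\MM_L=\dim\MM_{U\oplus K}$, it is a general member of the tower above. Thus $b_0\neq0$ at each reducible fibre.
\end{proof}

\section{Other non-compact cases}

\subsection{Trees, triangles and split curves}\label{ss:more}

Proposition \ref{prop:tree} applies to the following short bases. Here $v$ generates $[-4]$, and $e_0$ is the central root of $\bD_4$.
{\small\[
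\begin{array}{c|c|c|c|c|c}
L&H&C_i&H^2&d_i&\Delta\\\hline
S_{1,4,1}&(1,4,3)&\e_1,\e_3&2&1,3&[5,1,13]\\
S_{1,5,1}&(1,5,4)&\e_1,\e_3&4&2,3&[12,2,17]\\
S_{1,6,1}&(1,6,5)&\e_1,\e_3&6&3,3&[21,3,21]\\
{}[4]\oplus[-4]\oplus\bA_2&h-e_1-e_2&e_1,H+v,H-e_2&2&1,2,1&[5,1,5]\oplus[8]\\
{}[16]\oplus\bD_4&h-5e_0-3\sum_{i>0}e_i&e_0,\dots,e_3&2&1,1,1,1&4I+J\\
U(6)\oplus\bA_2&f+f'-2e_1-2e_2&e_1,e_2,f-e_1-e_2&4&2,2,2&12I
\end{array}
\]}%
In the last row, $C$ is a nodal triangle by Lemma \ref{lem:nodal}. Condition (N) follows from Lemma \ref{lem:N}, except for $S_{1,5,1}$. In that case the conic $C_1$ and the twisted cubic $C_2$ are cut out by quadrics. So $4H-C=(2H-C_1)+(2H-C_2)$ is nef, of square $22$, and its $H^1$ vanishes.

Proposition \ref{prop:part} applies to the following bases.
{\small\[
\begin{array}{c|c|c|c}
L&H&C_i&\text{partition}\\\hline
S_{1,1,3}&(1,2,3)&\e_2,\ (0,2,3)&2,1,3\\
L(25)&f+g-e_1-e_2&e_1,\ e_2,\ f-e_1-e_2&1,1,1,3\\
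U(3)\oplus2\bA_1&f+f'-e_1-e_2&f-e_1,\ f'-e_1,\ e_1&1,1,2,2\\
{}[6]\oplus2\bA_2&h-\sum e_i&e_1,\ e_2,\ H-e_3,\ H-e_4&1,1,1,1,2\\
U(3)\oplus2\bA_2&f+f'-\sum e_i&e_1,\ e_2,\ H-e_3,\ H-e_4,\ f-e_1-e_2&1,1,1,1,1,1
\end{array}
\]}%
Here $L(25)=\sn{f,g}\oplus\bA_2$, with $f^2=0$, $fg=3$, $g^2=-2$, is the twin of $L(24)$.

\subsection{Surfaces containing a reducible complete intersection}

\begin{prop}\label{prop:ci}
The space $\MM_L$ is rational for $S_{1,3,1}$, $U(3)\oplus\bA_2$ and $U(4)\oplus k\bA_1$, $k=1,2,3$.
\end{prop}

\begin{proof}
In each case we give a tower with a triangular group. Complete intersection curves satisfy (N), so the surfaces containing them form projective bundles.

For $S_{1,3,1}$, take $H=(1,3,3)$ and the roots $\e_1,\e_3$. For $U(3)\oplus\bA_2$, take $H=f+f'-e_1-e_2$ and the roots $e_1,e_2,f-e_1-e_2$. The matrices of $\Delta$ are $[9,-3,9]$ and $3(4I-J)$. We obtain a smooth quartic with two or three pairwise incident lines. These are coplanar, because concurrent lines lie in a tangent plane. Fix the flag formed by $C_1\cap C_2$, $C_1$ and the plane. Then choose the other lines and the quartic.

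For $U(4)\oplus\bA_1$, take $H=f+f'-e_1$, of square $6$. It is the sum of the roots $e_1,f-e_1,f'-e_1$ of degree $2$. Any two of them form with $H$ a short basis, with $\Delta=[16,-8,16]$. So $X=\{q=c=0\}\subset\PP^4$ has a hyperplane section $t=0$ made of three conics, lying in planes $t=x_i=0$. The quadric $q$ contains no plane, since all curves on $X$ have even degree. Thus $x_1x_2x_3$ lies in the ideal $(t,q,c)$ but not in $(t,q)$, and the section is $\{t=q=x_1x_2x_3=0\}$. Choose the hyperplane, the three planes, $q$, and then $c$ modulo $q$. General choices of the hyperplane and the planes form one $\GL_5$-orbit, with triangular stabilizer.

For $k=2,3$, take $H=f+f'-e_1-e_2$, of square $4$, the same three roots, and $E_1=e_3$ if $k=3$. On the three roots, $\Delta=4(4I-J)$. They are conics in distinct planes $x_i=0$. The root $2H-C=H-e_2$ is effective, so $C$ lies on a quadric $q$. It is irreducible, as no two of the conics are coplanar. Hence $C=\{q=x_1x_2x_3=0\}$. Choose the planes, the quadric, a point $p\notin C$ if $k=3$, and a quartic containing $C$ and singular at $p$. The four conditions at $p$ are independent, because some cubic containing $C$ misses $p$. Three general planes form one $\GL_4$-orbit, with triangular stabilizer.
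\end{proof}

\subsection{Surfaces containing two curves which meet twice}

\begin{prop}\label{prop:I2}
The space $\MM_L$ is rational for $S_{k,1,1}$ with $5\leq k\leq8$, and for $S_{1,1,6}$, $S_{1,1,4}$, $S'_{4,1,2}$ and $[8]\oplus3\bA_1$.
\end{prop}

\begin{proof}
The following bases are short and satisfy $C_1C_2=2$.
\[
\begin{array}{c|c|c|c|c|c}
L&H&C_1,C_2&H^2&d_1,d_2&\Delta\\\hline
S_{k,1,1}&f+f'-2e_1&e_1,\ f-e_1&2k-8&4,\ k-4&[4k,0,k(k-4)]\\
S_{1,1,6}&(1,4,6)&\e_2,\ (0,5,6)&2&4,\ 2&[20,4,8]\\
S_{1,1,4}&(1,3,4)&\e_2,\ (0,3,4)&4&2,\ 2&[12,-4,12]\\
S'_{4,1,2}&(2,2,3)&\e_2,\ (0,1,2)&2&2,\ 2&[8,0,8]
\end{array}
\]
The last lattice of the statement is $S_{1,1,4}\oplus\bA_1$, with $h=(2,4,4)$. By Lemma \ref{lem:nodal}, $C$ is a nodal cycle.

For the lattices in the table, (N) follows from Lemma \ref{lem:N}, except for $S_{7,1,1}$. There, an irreducible curve of degree $d\leq5$ has $\Delta\leq d^2+12\leq37$. So it is congruent to $\pm C_1$ or $\pm C_2$ modulo $H$, and its degree is $4$ or $3$. The class $2H-C$ has degree $5$, hence is not effective. Its square is $-4$, so $H^1(2H-C)=0$. The ideal of $C$ is then $3$-regular, and (N) holds.

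Choose coordinates $s,t$ on $C_1,C_2$ with the nodes at $0$ and $\infty$. A basis of $W$ is
\[
u_0=(1,1),\quad u_\infty=(s^{d_1},t^{d_2}),\quad s^i\ \ (0<i<d_1),\quad t^j\ \ (0<j<d_2).
\]
We have $\Gamma=T\rtimes\sn\sigma$. The group $T$ is generated by the scalars and the maps $(s,t)\mapsto(\lambda s,\mu t)$ with $\lambda^{d_1}=\mu^{d_2}$. The involution $\sigma$ exchanges $u_0$ with $u_\infty$, $s^i$ with $s^{d_1-i}$, and $t^j$ with $t^{d_2-j}$.

In \eqref{eq:Y}, divide first by $A$. Modulo $A$, a general $\varphi$ is a subspace $V\in\Gr(r,W)$, together with a line in $H^0(\LL^3)/\Sym^3V$ when $H^2=2$. In that case $\Sym^3V$ injects into $H^0(\LL^3)$, since the plane image of $C$ has degree $\geq4$. So $Y/A$ is birational to a $\Gamma$-tower over $\Gr(r,W)$.

\emph{The case $d_1=4$.} Let $W_1=\sn{s,s^3}$ for $S_{k,1,1}$ and $W_1=\sn{s,s^3,t}$ for $S_{1,1,6}$. Let $W_0$ be the span of the other basis vectors. The representation $\Hom(W_0,W_1)$ is an open subset of $\Gr(r,W)$.

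We claim that $\Gamma/\CC^*$ acts generically freely on it. The matrix entries $s^2\to s^3$ and $s^2\to s$ have weights $\lambda,\lambda^{-1}$ and are exchanged by $\sigma$. The same is true of $u_0\to s$ and $u_\infty\to s^3$. A point fixed by an element outside $T$ has the same ratio for these two pairs, so it is not general. An element of $T$ fixing a general point has $\lambda=1$. It also has $\mu=1$, by an entry involving $t$, or because $\mu=\lambda^4$ when $d_2=1$. This proves the claim.

After twisting the bundles of the tower by powers of the stable line $\CC s^2$, the scalars act trivially on them. The no-name lemma gives $\MM_L\sim\Hom(W_0,W_1)/\Gamma\times\PP^m$. This is rational by Lemma \ref{lem:tower} b).

\emph{The case $d_1=d_2=2$.} Here $\dim W=4$. For $S_{1,1,4}$, the tower is the projective space of quartics containing $C\subset\PP(W^*)$, and Lemma \ref{lem:tower} b) applies. For $S'_{4,1,2}$, we have a tower over $\Gr(3,W)=\PP(W^*)$.

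For $S_{1,1,4}\oplus\bA_1$, the model is a quartic containing the same curve $C\subset\PP(W^*)$, with a node $p\notin C$. As $C$ is a complete intersection of two quadrics, the conditions at $p$ are independent. So we again have a tower over $\PP(W^*)$.

In these last two cases, the plane $u_0=u_\infty$ is a slice. Its group is generated by $\sigma$, the scalars, and the elements with $\lambda^2=\mu^2=1$. That group is diagonalizable, and Lemma \ref{lem:tower} a) applies.
\end{proof}

\subsection{Double planes with nodes}

\begin{prop}\label{prop:nodes}
The space $\MM_L$ is rational for the following lattices:
\begin{enumerate}
\item[a)] $S_{1,2,1}$, $[4]\oplus\bA_3$, $[8]\oplus\bD_4$, $U(4)\oplus\bD_4$;
\item[b)] $U(2)\oplus\bA_2$, $[4]\oplus\bD_4$, $U(2)\oplus\bD_4$;
\item[c)] $U(2)\oplus k\bA_1\simeq[2]\oplus(k+1)\bA_1$, for $1\leq k\leq7$.
\end{enumerate}
\end{prop}

\begin{proof}
In all cases $H^2=2$.

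a) For $n=1,2,3,4$ respectively, $L$ has a basis $H,E,C_1,\dots,C_n$ with $HE=0$, $HC_i=EC_i=1$ and $C_iC_j=0$. For $n=1$, take $H=(1,2,2)$, $E=\e_1$, $C_1=\e_3$. For $n=2$, one has $h=H+E+C_1+C_2$. For $n=3$, one has $h=H+3E+2(C_1+C_2+C_3)$. For $n=4$, this last class and $2E+\sum C_i$ span $U(4)$. The basis is short, since
\[
\Delta\Big(aE+\sum b_iC_i\Big)=\Big(2a-\sum b_i\Big)^2+4\sum b_i^2.
\]
The model has one node $p$. The $C_i$ are graphs $w=s_i$ through $p$ over distinct lines $\ell_i$, with $s_i\in H^0(\ell_i,\OO(3))$. Fix $p$ and $\ell_1$; their stabilizer in $A$ is triangular. Choose the other lines, the $s_i$, and a sextic which is singular at $p$ and contains the $C_i$.

It remains to check that the last conditions are independent at a marked surface. Take affine coordinates $x,y,w$ centered at $p$, and a linear coordinate $u$ on each $\ell_i$. A sextic singular at $p$ restricts on $C_i$ to a combination of $u^2,\dots,u^6$. The tangents of the $C_i$ at $p$ are at most four distinct points of the smooth conic $E$. So the coefficients of $u^2$ can be prescribed using quadratic forms in $x,y,w$. Those of $u^3,\dots,u^6$ can then be prescribed in turn using binary forms in $x,y$.

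b) For $n=2,3,5$ respectively, $L$ is generated by $H$, a root $C$ and orthogonal roots $E_1,\dots,E_n$ of degree $0$, with $HC=CE_j=1$. For $n=2$, take $H=f+f'-e_1-e_2$, $C=e_1$, $E_1=H-f$, $E_2=H-f'$. For $n=3$, one has $h=H+2C+\sum E_j$. For $n=5$, one has $H=2C+\sum E_j$, and $H-E_4$, $H-E_5$ span $U(2)$. The generators are short, since
\[
\Delta\Big(bC+\sum a_jE_j\Big)=\sum(2a_j-b)^2+(5-n)b^2.
\]
So the branch curve $F=0$ has $n$ nodes on a line $\ell$, and $C$ is the graph of some $s\in H^0(\ell,\OO(3))$ vanishing at them. For $n=5$ this means $s=0$. Fix $\ell$ and one node; their stabilizer in $\GL_3$ is triangular. Choose the other nodes, then $s$, then $F$. After extending $s$ to a cubic form, the possible $F$ are the $s^2+\ell F_5$, where $F_5$ is a quintic through the $n$ points. So this last step is an affine bundle.

c) By Lemma \ref{lem:short}, the branch curve has exactly $n=k+1$ labelled nodes. It is irreducible. Otherwise the ramification curve over a component would have a class $\frac12(dH-\sum m_jE_j)$ with some $m_j=1$, which is not in $L$. Its strict transform $B'$ on the blow-up of the nodes satisfies
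\[
B'^2=36-4n>18-2n=2g(B')-2.
\]
So the nodes impose independent conditions on sextics. Fix two of them; their stabilizer is triangular. Then choose the other nodes and the sextic.
\end{proof}

\section{Surfaces of types $S_{1,1,8}$, $S_{1,9,1}$ and $S_{10,1,1}$}\label{sec:binary}

\subsection{Reducible curves of genus $7$}

For $b=0,1,2$ respectively, these three lattices have a basis of roots $C_1,C_2,R$ with
\[
C_1C_2=8,\qquad RC_1=2,\qquad RC_2=b.
\]
The bases are $\big((0,7,8),\e_1,\e_2\big)$, $\big((0,9,8),\e_1,\e_3\big)$ and $(f-e_1,f'-e_1,e_1)$.

The class $C=C_1+C_2$ has square $12$. For this polarization, the matrix of $\Delta$ on $R,C_1$ is
\begin{equation}\label{eq:12}
[28,-12,60],\qquad[33,-6,60],\qquad[40,0,60],
\end{equation}
and $C_2\equiv-C_1$ modulo $C$. By Lemma \ref{lem:short}, $C$ is ample and $C_1,C_2,R$ are $(-2)$-curves.

The class $H=C-R$ has square $6-2b$. For $b=0,1$, the basis $H,C_1,R$ is short, with $\Delta=[28,4,28]$ and $[24,12,33]$. For $b=2$, the basis $H,C_1,C_2$ is short, with $\Delta=[20,0,20]$. The two polarizations lie in the same chamber. Indeed, in the chamber where $H$ is ample, these forms show that all curves have $H$-degree $\geq4$. The roots $C_1,C_2$ have $H$-degree $4$ and $6-b$, so they are irreducible there, and $C$ is nef. Thus $H$ is ample and free.

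The curve $C$ is obtained by gluing two copies of $\PP^1$ along a subscheme of length $8$ of $\PP^1\times\PP^1$ which embeds in both factors. It carries the Cartier divisor $D=R\cap C$, of bidegree $(2,b)$. Let $P$ be the space of pairs formed by such a subscheme and such a divisor. The Hilbert scheme $\mathrm{Hilb}^8(\PP^1\times\PP^1)$ is irreducible, and an effective Cartier divisor can be deformed into the smooth locus of $C$. So $P$ is irreducible of dimension $18+b$. The group $G=\PGL_2\times\PGL_2$ acts generically freely on it.

Let $Y$ be the space of general $L$-polarized surfaces with parametrizations of $C_1$ and $C_2$. Then $\dim Y=23$, $Y/G\sim\MM_L$, and there is an equivariant map $Y\to P$.

\begin{prop}\label{prop:bundle}
The variety $Y$ is equivariantly birational to the projectivization of an equivariant vector bundle of rank $6-b$ over an open subset of $P$.
\end{prop}

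It suffices to embed each fibre of $Y\to P$ in the projectivization of a vector space of dimension $6-b$ canonically attached to $(C,D)$. Since $23=(18+b)+(5-b)$, the map is then dominant, and its general fibre is dense in that projective space. The properties of the surfaces that we need are open, so we check them on marked surfaces.

\begin{proof}[Proof for $b=0,1$]
We have $\OO_C(H)=\omega_C(-D)$. The restriction $H^0(X,H)\to H^0(C,H)$ is bijective, because $H-C=-R$. So $(C,D)$ determines the embedding of $C$ in $\PP^{4-b}$.

For $b=1$, the class $4H-C$ has square $4$ and degree $7$. Its members are irreducible, since all curves have degree $\geq4$. Thus $h^0(4H-C)=4$, and $X$ is a point of the $\PP^4$ of quartics containing $C$.

For $b=0$, the class $2H-C$ has degree $2$, so it is not effective. Hence $C$ lies on a unique quadric. The class $3H-C$ has square $6$ and degree $8$. A reducible or non-reduced member is a sum of two curves of degree $4$, and these are $(-2)$-curves because $\Delta\geq28$. So the general member is integral and $h^0(3H-C)=5$. Thus $X$ is a point of the $\PP^5$ of cubic sections of the quadric which contain $C$.
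\end{proof}

\subsection{The spinor variety and the case $b=2$}

We recall some facts from \cite{Mu1}. Let $(V,q)$ be a non-degenerate quadratic space of dimension $10$, and let $\Sp$ be a half-spin representation. The spinor variety $\Sigma\subset\PP(\Sp)=\PP^{15}$ parametrizes one family of maximal isotropic subspaces $U_p\subset V$. It has dimension $10$, it is arithmetically Cohen--Macaulay, and $\omega_\Sigma=\OO(-8)$. Its ten quadratic equations are the components of a map $\gamma:\Sym^2\Sp\to V$. One has
\[
q(\gamma(s,s))=0\ \text{ for all }s\in\Sp,\qquad U_p=\gamma(p,\Sp)\ \text{ for }p\in\Sigma.
\]
We write $\sn Z\subset\Sp$ for the linear span of a subscheme $Z$. The next lemma is Mukai's argument for smooth curves \cite{Mu1}; we need it for reducible ones.

\begin{lem}\label{lem:ext}
Let $Z,Z'$ be reduced linear sections of $\Sigma$ of the expected dimension $\geq1$. Every isomorphism $\alpha:Z\to Z'$ preserving $\OO(1)$ is induced by a unique element of $\mathrm{PSO}(V)$.
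\end{lem}

\begin{proof}
Both sections are linearly normal, and $V^*$ is the space of quadrics containing each of them. So $\alpha$ lifts to a linear map $\sn Z\to\sn{Z'}$, and there is $g\in\GL(V)$ with $g\gamma(s,t)=\gamma(\alpha s,\alpha t)$. At a smooth point $p$ of $Z$, transversality gives $U_p=\gamma(p,\sn Z)$. Hence $gU_p=U_{\alpha(p)}$, and $g^*q$ vanishes on the tautological bundle $\mathcal U$ restricted to $Z$.

For $1\leq i\leq9$, the bundle $\Sym^2\mathcal U^*(-i)$ is acyclic by Bott's theorem. Indeed its shifted weight is $(6,3,2,1,0)-\frac i2(1,1,1,1,1)$, and two of its entries have sum zero. By the Koszul complex, $H^0(\Sigma,\Sym^2\mathcal U^*)\to H^0(Z,\Sym^2\mathcal U^*)$ is injective. So $g^*q$ vanishes on every $U_p$, and it is proportional to $q$. Thus $g$ is a similitude preserving the family $\Sigma$, and it induces $\alpha$.

An element which is the identity on $Z$ acts by a scalar on $\sn Z$, hence on $V=\gamma(\Sym^2\sn Z)$. This gives uniqueness.
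\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bundle} for $b=2$]
We use the following theorem of Mukai (\cite{Mu2}, see also \cite[Chapter 10]{JK}). A polarized K3 surface of degree $12$ is a linear section of $\Sigma$ if $h^0(M)h^0(N)<8$ whenever the polarization is a sum $M+N$ of two non-zero classes.

If $C$ were a sum of two moving classes, there would be a curve of degree $\leq6$ with respect to $C$ and of non-negative square. It would have $0<\Delta\leq36$, contrary to \eqref{eq:12}. As $|C|$ is free, the hypothesis holds. So $X=\Sigma\cap\PP^7$, and $C$ is a linear section of $\Sigma$ with $\OO_C(1)=\omega_C$.

Since $H^1(C-R)=H^1(H)=0$, the curve $R$ is a rational normal quartic. We have $H^1(C-H)=H^1(R)=0$. We also have $H^2(C-2H)=0$, because $H(2H-C)=-4$. By the Castelnuovo--Mumford lemma, the map
\[
H^0(H)\otimes H^0(\OO_X(C))\to H^0(2C-R)
\]
is onto. It follows that every quadric of $\PP\sn R$ containing $R$ is the restriction of a quadric containing $X$. Therefore
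\[
V_6=\gamma(\Sym^2\sn R)
\]
has dimension $6$. In a suitable basis of $V_6$, the map $s\mapsto\gamma(s,s)$ is given on $\sn R$ by the minors of the $2\times4$ Hankel matrix which defines $R$. These minors map $\PP^4$ birationally onto the Pl\"ucker quadric. So $q|_{V_6}$ is a multiple of the Pl\"ucker form. It is non-zero, since isotropic subspaces have dimension at most $5$. Thus $V=V_6\oplus V_6^\perp$.

For $p\in R$, the space $\gamma(p,\sn R)\subset U_p\cap V_6$ has dimension $3$, because $R$ is smooth of codimension $3$ in $\PP\sn R$ and cut out by the quadrics. So $U_p$ is a sum of maximal isotropic subspaces of $V_6$ and $V_6^\perp$. The points of $\Sigma$ of this form make up two Segre varieties $\PP^3\times\PP^1$. They span the two $8$-dimensional summands of $\Sp$ under $\mathrm{Spin}_6\times\mathrm{Spin}_4$. Let $\Sp'$ be the summand containing $\sn R$.

The space $\Sp'$ depends only on $D\subset\Sigma$. Indeed $\sn D$ is a hyperplane of $\sn R$, and no non-zero quadric containing $R$ vanishes on a hyperplane. Hence $V_6=\gamma(\Sym^2\sn D)$, and $\Sp'$ is the summand containing $\sn D$.

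Now $\sn X=\sn C+\sn R$. So $X$ is determined by $(C,D)$ and the point
\[
\sn R/\sn D\ \in\ \PP(\Sp'/\sn D)\simeq\PP^3.
\]
By Lemma \ref{lem:ext}, applied to $C$ and to $X$, neither this projective space nor this point depends on the embedding in $\Sigma$. Finally, the scalars of $\GL(\Sp)$ act with weight $1+7-8=0$ on
\[
(\Sp'/\sn D)\otimes\det\sn C\otimes(\det\sn D)^{-2}.
\]
So this vector space of dimension $4$ is canonically attached to $(C,D)$.
\end{proof}

\subsection{Rationality}

\begin{prop}\label{prop:binary}
The space $\MM_L$ is rational for $S_{1,1,8}$, $S_{1,9,1}$ and $S_{10,1,1}$.
\end{prop}

\begin{proof}
Let $W=H^0(C_1,\OO(4))$ and $U=H^0(C_2,\OO(1))$. A general pencil of curves of bidegree $(4,1)$ on $C_1\times C_2$ has $8$ base points, and by the Koszul complex it is the only such pencil through them. Since both spaces have dimension $16$, we get equivariantly
\[
\mathrm{Hilb}^8(C_1\times C_2)\sim\Gr(2,W\otimes U).
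\]
Let $Y_0$ be this Grassmannian if $b=0,2$, and its product with $C_2$ if $b=1$. Divisors of degree $2$ on $C_i$ form the projectivization of a representation of $\PGL_2$. So Proposition \ref{prop:bundle} and the no-name lemma give
\[
\MM_L\sim Y_0/G\times\PP^m,\qquad m=7,6,7\ \text{ for }b=0,1,2.
\]

The group $\PGL_2$ acts generically freely on $\mathfrak{sl}_2^{\oplus2}$, and the three scalar products identify the quotient with $\CC^3$. Let the first factor of $G$ act on this space. We apply the no-name lemma twice: once over $Y_0$, and once over $\mathfrak{sl}_2^{\oplus2}$ to trivialize $W$. This gives
\[
Y_0/G\times\PP^6\ \sim\ (Y_0\times\mathfrak{sl}_2^{\oplus2})/G\ \sim\ \CC^3\times Y_0/\PGL(U).
\]
For the action of $\PGL(U)$, the Grassmannian $\Gr(2,U^{\oplus5})$ contains the representation $\operatorname{End}(U)^{\oplus4}$ as an open set. If $b=1$, then $Y_0/\PGL(U)$ is the quotient of this representation by a Borel subgroup, so it is rational. If $b=0,2$, it is rational by the no-name lemma applied to a summand $\mathfrak{sl}_2^{\oplus2}$.
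\end{proof}

With the table of the Appendix, this completes the proof of Theorem \ref{thm:2}.

\begin{rem}\label{rem:12}
The lattice $S_{12,1,1}=U(12)\oplus\bA_1$ has a basis like that of $S_{10,1,1}$, but with $C_1C_2=10$. The pairs $(C,D)$ then have $18$ moduli, while the surfaces have $17$. So the pairs lying on these surfaces are not general, and Proposition \ref{prop:bundle} does not extend.
\end{rem}

\section{Appendix}

The classification is reproduced in \cite[Section 16]{R2}. The $67$ lattices $U\oplus K$ of Proposition \ref{prop:W} are as follows. For the $38$ which are $2$-elementary, the isometry class depends only on the invariants $(r,a,\delta)$ of \cite{N1}, and we choose the representatives
\[
\begin{array}{l}
n\bA_1\ (1\leq n\leq8);\qquad\bD_4\oplus n\bA_1\ (0\leq n\leq5);\\
\bD_6\oplus n\bA_1,\ \ 2\bD_4\oplus n\bA_1\ (0\leq n\leq2);\qquad\bE_7\oplus n\bA_1,\ \ \bE_8\oplus n\bA_1\ (0\leq n\leq4);\\
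\bD_8,\ \ \bD_8\oplus\bD_4;\qquad\bE_8\oplus K'\ \text{ with }K'=\bD_4,\ \bD_4\oplus\bA_1,\ \bD_6,\ \bE_7,\ \bE_8,\ \bE_8\oplus\bA_1.
\end{array}
\]
The other $29$ are
\[
\begin{array}{l}
\bA_2,\dots,\bA_7,\ \ \bD_5,\ \ \bD_7,\ \ \bE_6;\\
\bA_1\oplus K'\ \text{ with }K'=\bA_2,\ \bA_3,\ \bA_4,\ \bA_5,\ \bD_5,\ \bE_6,\ \bA_1\oplus\bA_2,\ \bA_1\oplus\bA_3,\ 2\bA_2;\\
\bA_2\oplus K'\ \text{ with }K'=\bA_2,\ \bA_3,\ \bA_4,\ \bD_4,\ \bD_5,\ \bE_6,\ \bE_8,\ 2\bA_2;\\
\bA_3\oplus K'\ \text{ with }K'=\bA_3,\ \bD_4,\ \bE_8.
\end{array}
\]
The following table accounts for all $118$ lattices. Note that $S_{1,1,1}=U\oplus\bA_1$, $S_{1,1,2}=U(2)\oplus\bA_1$ and $S_{4,1,1}=U(4)\oplus\bA_1$.

\begin{center}\small
\begin{tabular}{|p{9.6cm}|c|l|}\hline
Lattices&Number&Rationality\\\hline
$S_1,\dots,S_6$, $L(24)$, $L(27)$&8&Theorem \ref{thm:1}\\\hline
$U\oplus K$, $U(2)\oplus2\bD_4$&68&Proposition \ref{prop:W}\\\hline
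$S_{1,4,1}$, $S_{1,5,1}$, $S_{1,6,1}$, $S_{1,1,3}$, $[4]\oplus[-4]\oplus\bA_2$, $U(6)\oplus\bA_2$, $L(25)$, $U(3)\oplus2\bA_1$, $[16]\oplus\bD_4$, $[6]\oplus2\bA_2$, $U(3)\oplus2\bA_2$&11&Section \ref{ss:more}\\\hline
$S_{1,3,1}$, $U(3)\oplus\bA_2$, $U(4)\oplus k\bA_1$ $(1\leq k\leq3)$&5&Proposition \ref{prop:ci}\\\hline
$S_{k,1,1}$ $(5\leq k\leq8)$, $S_{1,1,4}$, $S_{1,1,6}$, $S'_{4,1,2}$, $[8]\oplus3\bA_1$&8&Proposition \ref{prop:I2}\\\hline
$S_{1,2,1}$, $[4]\oplus\bA_3$, $U(2)\oplus\bA_2$, $[4]\oplus\bD_4$, $[8]\oplus\bD_4$, $U(2)\oplus\bD_4$, $U(4)\oplus\bD_4$, $U(2)\oplus k\bA_1$ $(1\leq k\leq7)$&14&Proposition \ref{prop:nodes}\\\hline
$S_{1,1,8}$, $S_{1,9,1}$, $S_{10,1,1}$&3&Proposition \ref{prop:binary}\\\hline
$S_{12,1,1}$&1&not decided\\\hline
\end{tabular}
\end{center}

\end{document}
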